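\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{prob}[thm]{Problem}
\newcommand{\bF}{\mathbb F}\newcommand{\bQ}{\mathbb Q}\newcommand{\bZ}{\mathbb Z}
\newcommand{\bC}{\mathbb C}\newcommand{\prP}{\mathbb P}
\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\fpr}{fpr}\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sz}{Sz}\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PGU}{PGU}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Exceptional covers of genus one]{Elliptic curves that are exceptional covers of the line}
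\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A cover $X\to\prP^1$ over $\bF_q$ is \emph{exceptional} if it is bijective on $\bF_{q^t}$ points for infinitely many $t$. This forces $X$ to have $q+1$ points. Fried asked how far that count accounts for exceptionality, and proposed the supersingular reductions of Ogg's elliptic curve as a test.

We settle genus one in every characteristic $p>73$, for covers of any degree, tame or wild. An elliptic curve $E$ is an exceptional cover of $\prP^1$ if and only if $E(\bF_q)$ is cyclic of order $q+1$ and $p$ is not a square modulo $84$. The consequences include these.
\begin{itemize}
\item The zeta function does not decide whether a curve is an exceptional cover.
\item Fried's problem on Ogg's curve has a negative answer. Another curve without complex multiplication has the property he sought.
\item Over number fields, Schur's problem in genus one has solutions only for complex multiplication by $\bQ(\sqrt{-3})$ or $\bQ(\sqrt{-7})$.
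\end{itemize}
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and historical prelude}
An exceptional cover explains an identity between point counts by an algebraic bijection. We ask when the identity $|E(\bF_q)|=q+1$ has such an explanation. \S\ref{results} gives the answer, \S\ref{history} recalls the origin of the question, and \S\ref{notation} fixes notation.

\subsection{Results of this paper}\label{results}
Throughout, $q$ is a power of a prime $p\ge5$. Curves are smooth, projective and absolutely irreducible.

\begin{defn}
A nonconstant map $\phi:X\to Y$ of curves over $\bF_q$ is \emph{exceptional} if it is bijective on $\bF_{q^t}$ points for infinitely many $t$.
\end{defn}

\begin{thm}\label{main}
Let $E$ be an elliptic curve over $\bF_q$, with $p>73$. There is an exceptional map $E\to\prP^1$ over $\bF_q$ if and only if both of the following hold.
\begin{enumerate}
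\item[(a)] The group $E(\bF_q)$ is cyclic of order $q+1$.
\item[(b)] The prime $p$ is not a square modulo $84$.
\end{enumerate}
These conditions are sufficient for all $p\ge5$.
\end{thm}

Condition (b) says that $p\equiv3\bmod4$, or $p\equiv2\bmod3$, or $p\equiv3,5,6\bmod7$. So no elliptic curve in characteristic $109$ is an exceptional cover of the line. Condition (a) is not an isogeny invariant. Over $\bF_{79}$ the curves $y^2=x^3+x$ and $y^2=x^3-x$ have the same zeta function, and only the first is an exceptional cover.

Necessity comes from the monodromy group. The components of $E\times_{\prP^1}E$ are correspondences on $E$, so they define endomorphisms of $E$ over $\bar\bF_q$. Call the ring they generate the \emph{ring of $\phi$}. Write $L_n(Q)$ and $U_n(Q)$ for the simple linear and unitary groups.

\begin{thm}\label{structure}
Let $p>73$, and let $\phi:E\to\prP^1$ be separable, exceptional and indecomposable over $\bF_q$, with $E$ of genus one. Then one of the following holds.
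\begin{enumerate}
\item[(a)] The monodromy group is affine, of degree a power of a prime $\ell\in\{3,7,p\}$, and $\ell\equiv3\bmod4$.
\item[(b)] The monodromy group has socle $L_2(Q)$, where $Q$ is an odd power of $\ell=3$, and $\deg\phi=Q(Q-1)/2$.
\end{enumerate}
In both cases the ring of $\phi$ is an order of odd conductor in $\bQ(\sqrt{-\ell})$.
\end{thm}

Ogg's curve is $y^2=x^3-x^2+x$, of conductor $24$. \cite[Prob.~6.8]{Fr} asks whether all of its supersingular reductions are exceptional covers. The stated aim there is to find one elliptic curve with infinitely many such reductions.

\begin{cor}\label{ogg}
At a supersingular prime $p>73$, Ogg's curve is an exceptional cover of $\prP^1$ if and only if $p\equiv2\bmod3$. It is supersingular at $439$, and is not an exceptional cover there.

The curve $y^2=x(x^2-6x+25)$ has no complex multiplication. It is an exceptional cover of $\prP^1$ at each of its infinitely many supersingular primes $p\ge7$.
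\end{cor}

\begin{cor}\label{schur}
Let $E$ be an elliptic curve over a number field $K$. Suppose some $\phi\in K(E)$ is a bijection onto $\prP^1$ on the points of infinitely many residue fields. Then $E$ has complex multiplication by an order in $\bQ(\sqrt{-3})$ or $\bQ(\sqrt{-7})$. Both fields occur with $K=\bQ$.
\end{cor}

We leave two things open. One is necessity in Thm.~\ref{main} for $p\le73$. The other is Fried's wider question on exceptional \emph{correspondences} with the line. \S\ref{corr} gives an obstruction to those in every genus, but only when they are exceptional for all odd $t$.

\subsection{From Schur's conjecture to median value curves}\label{history}
Classifications of exceptional covers have concentrated on genus $0$. Fried proved Schur's conjecture on polynomials over number fields \cite{FrSchur}. Fried, Guralnick and Saxl found the possible monodromy of exceptional polynomials over finite fields \cite{FGS}. Fan has recently announced their complete classification \cite{Fan1}, and has treated rational functions whose Galois closure has genus one \cite{Fan2}. Guralnick, M\"uller and Saxl solved Schur's problem for rational functions over number fields \cite{GMS}. Their list of almost simple exceptional groups is the main outside ingredient here. Through it, and a few other cited facts, we use the classification of finite simple groups.

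In positive genus the curve itself is constrained. \cite[\S8.2.2]{Fr} calls $X$ \emph{e-median} if it has $q^t+1$ points for $t=1$ and for infinitely many other $t$. In genus one these are the curves of trace zero. Some of them were shown to be exceptional covers in \cite[\S3.5]{FrG}. Thm.~\ref{main} says exactly which are.

Wild ramification is the main difficulty. Without it, Hurwitz's bound lets fixed point ratios eliminate most groups, as in \cite{GMS}. With it, that bound can fail for the monodromy group. We show that it usually still holds for a Borel subgroup, and we compare it with Castelnuovo's inequality. The rank one groups in characteristic $p$ escape this comparison and need a direct study.

Several tools are standard. Double cosets give endomorphisms of Jacobians as in \cite{Ell}. Lem.~\ref{cast} adapts the iteration of Castelnuovo's inequality in \cite{Po}. Lem.~\ref{hurwitz}(a) is due to Stichtenoth \cite{St}.

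\subsection{Notation}\label{notation}
\subsubsection{Monodromy}
Let $\phi:X\to Y$ be separable. Its arithmetic and geometric monodromy groups $A\trianglerighteq G$ act on a set $\Omega$ of size $\deg\phi$. Fix $\omega\in\Omega$ and put $H=G_\omega$. Let $\sigma$ be a lift of Frobenius that fixes $\omega$. The Galois closure over $\bar\bF_q$ is $\hat X$, of genus $\hat g$. An \emph{orbital} is an orbit of $G$ on $\Omega^2$.

The following are equivalent \cite[Prop.~2.3, Cor.~2.8]{Fr}, \cite{GTZ}: $\phi$ is exceptional; $\sigma$ fixes no orbital but the diagonal; every element of $G\sigma$ fixes exactly one point of $\Omega$. An exceptional cover is bijective on $\bF_q$ points, and its composition factors are exceptional.

\subsubsection{Riemann--Hurwitz}
Let a finite group $K$ act faithfully on a curve $Z$. For $h\ne1$, let $i(h)$ count the fixed points of $h$ with multiplicity. Then
\begin{equation}\label{RH}
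2g_Z-2=|K|(2g_{Z/K}-2)+\sum_{h\ne1}i(h),\qquad \operatorname{tr}(h\mid H^1(Z))=2-i(h).
\end{equation}
Here $H^1$ is \'etale cohomology with coefficients in an algebraically closed field of characteristic $0$, identified with $\bC$. Put $\kappa(K)=(2g_Z-2)/|K|$.

If $g_Z\ge2$, then $K$ is faithful on $H^1(Z)$. If also $p\nmid|K|$, Hurwitz's bound gives $\kappa(K)\ge1/42$. It gives $\kappa(K)\ge1/24$ unless $K$ is perfect and of order divisible by $7$.

\subsubsection{Groups of Lie type}
For a simple group $L$ of Lie type over $\bF_Q$, write $Q=\ell^f$ with $\ell$ prime, and let $\rho$ be the absolute rank. Let $B=U\rtimes T$ be a Borel subgroup. If $\ell=p\ge79$, each nontrivial character of $L$ has degree at least $(Q^\rho-1)/2$ \cite{LS}. We use the character table of $L_2(Q)$ freely, and that of $U_3(Q)$ from \cite{SF}.

\section{Fiber products as endomorphisms}
This section attaches one character of $G$ to an exceptional cover of genus one. It then deduces necessity in Thm.~\ref{main} from Thm.~\ref{structure}.

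\subsection{Reduction to a primitive cover}\label{reduce}
Let $E\to\prP^1$ be exceptional. Extracting $p$th roots of the function, we may assume it is separable. Factor it into indecomposable covers over $\bF_q$, and let $E'$ be the last curve of genus one in the chain. The next curve is $\prP^1$.

With suitable origins, $E\to E'$ is an isogeny, bijective on $\bF_q$ points. So $E(\bF_q)\cong E'(\bF_q)$, and we may replace $E$ by $E'$. Unless we say otherwise, $\phi:E\to\prP^1$ is now separable and exceptional, and $A$ is primitive.

\subsection{The character that carries the genus}
Put $V=H^1(\hat X)$. Its character is integer valued and $\sigma$-stable, and $V$ has a nondegenerate $G$-invariant alternating form. Also $V^G=0$ and $V^H=H^1(E)$. For an irreducible character $\chi$ of $G$, let $m_\chi$ and $h_\chi$ be its multiplicities in $\bC[\Omega]$ and in $V$. Then $\sum m_\chi h_\chi=2$.

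\begin{lem}\label{char}
The order of $A/G$ is even, and there is a nontrivial $\chi$ of one of these types.
\begin{enumerate}
\item[(a)] $m_\chi=h_\chi=1$, $\chi^\sigma=\bar\chi\ne\chi$, and $\bQ(\chi)$ is imaginary quadratic.
\item[(b)] $m_\chi=2$, $h_\chi=1$, and $\chi$ is $\sigma$-stable and symplectic.
\end{enumerate}
\end{lem}

\begin{proof}
Since $|E(\bF_q)|=q+1$, we have $|E(\bF_{q^2})|=(q+1)^2$. So $\phi$ is not exceptional over $\bF_{q^2}$, and $\sigma^2$ does not generate $A/G$.

The orbitals give a basis of $\End_G(\bC[\Omega])$, so $\sigma$ has trace $1$ on this algebra. A $\sigma$-stable constituent $\chi$ gives a matrix algebra on which $\sigma$ acts by conjugation with finite order. The trace there is nonnegative, and equals $1$ if $m_\chi=1$. The trivial character already contributes $1$. So every other $\sigma$-stable constituent has $m_\chi\ge2$.

Choose $\chi$ with $m_\chi h_\chi\ne0$. If $\chi$ is $\sigma$-stable, then $m_\chi=2$, $h_\chi=1$, and $\chi$ is the only such character. So it is real, and the form on $V$ makes it symplectic.

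Otherwise $\chi$ and $\chi^\sigma$ are the only such characters, with $m=h=1$. They form a Galois stable set. If $\chi$ were real, it would again be symplectic, and then $m_\chi$ would be even. So $\chi^\sigma=\bar\chi$.
\end{proof}

\begin{lem}\label{real}
Suppose $L\trianglelefteq A$, $L\le G$ and $A/L$ is cyclic. Then no constituent $\psi$ of $\chi|_L$ is orthogonal.
\end{lem}

\begin{proof}
Suppose $\psi$ is orthogonal. As $G/L$ is cyclic, $\chi|_L$ is multiplicity free. In case (b), the alternating form on $\chi$ is then nondegenerate on $\psi$, a contradiction.

In case (a), $\psi$ lies under both $\chi$ and $\chi^\sigma$. So $A=GA_\psi$, where $A_\psi$ is the stabilizer of $\psi$. Since $A_\psi/L$ is cyclic, $\psi$ extends to $A_\psi$, and each character of $G_\psi$ over $\psi$ is $A_\psi$-stable. The character $\chi$ is induced from one of these. So it is $A$-stable, again a contradiction.
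\end{proof}

\subsection{Detecting rational 2-torsion}\label{twotors}
An orbital $O$ is a component of $E\times_{\prP^1}E$, and gives $T_O\in\End(E_{\bar\bF_q})$. The Galois conjugate of $T_O$ is $T_{O^\sigma}$.

In case (a) of Lem.~\ref{char}, $V^H$ is the sum of two lines, coming from $\chi$ and $\bar\chi$. The operator $T_O$ acts on them by an algebraic integer $t_O\in\bQ(\chi)$ and by $\bar t_O$. The $t_O$ are not all real, since the two lines are nonisomorphic modules for the double coset algebra. So the ring of $\phi$ is an order in $\bQ(\chi)$. As $\sigma$ swaps the lines,
\begin{equation}\label{trace}
T_O+T_{O^\sigma}=\Tr(t_O).
\end{equation}
In $\bQ(\sqrt{-\ell})$, with $\ell\equiv3\bmod4$, an order has odd conductor exactly when it contains an element of odd trace. For the ring of $\phi$, this says that some $\Tr(t_O)$ is odd.

\begin{proof}[Thm.~\ref{structure} implies necessity in Thm.~\ref{main}]
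The curve $E$ has trace zero, so it is supersingular. Hence $p$ does not split in any quadratic field contained in $\End(E_{\bar\bF_q})\otimes\bQ$. For $\ell=3$ or $7$ this gives (b). For $\ell=p$ we have $p\equiv3\bmod4$, which also gives (b).

If $E(\bF_q)$ is not cyclic, it contains $E[r]$ for a prime $r$ dividing both $q+1$ and $q-1$. So $E[2]$ is rational. Then Galois conjugate endomorphisms agree on $E[2]$, and \eqref{trace} makes every $\Tr(t_O)$ even. This contradicts Thm.~\ref{structure}.
\end{proof}

\section{Affine monodromy and the three sources of covers}
\S\ref{affine} proves Thm.~\ref{structure} for affine groups, for all $p\ge5$. \S\ref{three} realizes each prime $\ell$ found there. \S\ref{spread} carries those covers to all the curves of Thm.~\ref{main}.

\subsection{Why only $3$, $7$ and $p$ appear}\label{affine}
\begin{prop}\label{affprop}
Suppose the socle $R$ of $A$ is an elementary abelian $\ell$-group. Then $\ell\equiv3\bmod4$ and $\ell\in\{3,7,p\}$. The ring of $\phi$ is an order of odd conductor in $\bQ(\sqrt{-\ell})$.
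\end{prop}

\begin{proof}
Here $G=R\rtimes H$. The constituents of $\bC[\Omega]$ have multiplicity one, and correspond to the $H$-orbits of characters $\lambda$ of $R$. So we are in case (a) of Lem.~\ref{char}. The character $\chi$ is induced from some $\lambda$, extended trivially to $RH_\lambda$. Its values lie in the $\ell$th cyclotomic field. Hence $\ell\equiv3\bmod4$ and $\bQ(\chi)=\bQ(\sqrt{-\ell})$. Let $\mathcal O$ be the ring of integers of this field.

Identify each $T_O$ with the sum of an $H$-orbit in $\bZ[R]$, so that $t_O=\lambda(T_O)$. The element $|R|^{-1}\sum_{v\in R}\bar\chi(v)v$ has the form $\sum c_OT_O$ with $c_O\in\mathcal O[1/\ell]$. The characters $\lambda$ and $\bar\lambda$ send it to $1$ and $0$. So $\sum c_O(t_O-\bar t_O)=1$. Some $t_O-\bar t_O$ is therefore not in $2\mathcal O$, and its $t_O$ has odd trace.

Now assume $\ell\ne p$. Consider the cyclic cover of degree $\ell$
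$$Z=\hat X/(\ker\lambda)H_\lambda\longrightarrow Y=\hat X/RH_\lambda,$$
and suppose it has $s$ branch points. The $\lambda$-eigenspace of $H^1(Z)$ has dimension $2g_Y-2+s$, and this equals $h_\chi=1$. A tame cyclic cover cannot have exactly one branch point. So $g_Y=0$ and $s=3$.

Let $c$ generate the squares in $\bF_\ell^*$. The corresponding Galois automorphism fixes $\chi$, so some $h\in H$ sends $\lambda$ to $\lambda^c$. This $h$ normalizes $H_\lambda$ and $\ker\lambda$. It therefore acts on $Z\to Y$, and conjugates the covering group by $c^{\pm1}$.

Suppose $h^j$ fixes a branch point. Then it fixes the unique point above it. The covering group acts faithfully on the tangent line there, so $c^j=1$. Thus $(\ell-1)/2$ divides the length of each orbit of $h$ on the three branch points. Hence $\ell=3$ or $7$.
\end{proof}

\subsection{Three covers}\label{three}
Each cover below is bijective on $\bF_{q^t}$ points for all odd $t$. In each, $E_0(\bF_q)$ is cyclic of order $q+1$.

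\begin{exmp}[$\ell=3$]
Let $q\equiv2\bmod3$. Take $E_0:y^2=x^3+1$ and the function $y$. This classical example works because cubing is bijective. There is just one rational point of order $2$.
\end{exmp}

\begin{exmp}[$\ell=7$]
Let $q$ be a nonzero nonsquare modulo $7$. On Klein's quartic $\mathcal K:x^3y+y^3z+z^3x=0$, let $\tau$ permute the coordinates cyclically. Let $\zeta\in\mu_7$ act by $\operatorname{diag}(\zeta,\zeta^4,\zeta^2)$. These generate a group $G$ of order $21$.

As $\tau$ has two fixed points, $E_0=\mathcal K/\langle\tau\rangle$ has genus one, while $\mathcal K/G=\prP^1$. For the degree $7$ cover $E_0\to\mathcal K/G$, the elements of $G\sigma^t$ act on $\bZ/7$ by $x\mapsto q^tcx+c'$ with $c\in\{1,2,4\}$. For odd $t$, each has one fixed point. Prop.~\ref{affprop} and \eqref{trace} show that $E_0(\bF_q)$ is cyclic.
\end{exmp}

\begin{exmp}[$\ell=p$]
Let $p\equiv3\bmod4$, and let $a\in\bF_q$ be a nonsquare. Take
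$$E_0:y^2=x(x^2-a),\qquad \phi=y(x^2-a)^{(p-3)/4}.$$
There is just one rational point of order $2$. Put $m=(p-1)/2$. Then $\phi^2=P(x)$, where $P(x)=x(x^2-a)^m$ is one of Cohen's exceptional polynomials \cite{Co}. It suffices to see that $P$ permutes $\bF_{q^t}$ for odd $t$. The value of $\phi$ then determines $x$, and then $y$, and every value occurs.

We recall the argument. The only rational zero of $P$ is $0$. Put $\Lambda(z)=z^p-az$, so that $P(z^m)=\Lambda(z)^m$. Suppose $P(x)=P(x')\ne0$ with $x,x'\in\bF_{q^t}$. Choose $m$th roots $z,z'$ of $x,x'$ with $\Lambda(z)=\Lambda(z')$. The $q^t$-power map multiplies $\Lambda(z)$, $z$ and $z'$ by the same $\zeta\in\mu_m$, a square in $\bF_p$. If $v=z-z'\ne0$, then $v^{p-1}=a$. So $\zeta=v^{q^t-1}$ is the norm of $a$ from $\bF_{q^t}$ to $\bF_p$, a nonsquare. Hence $z=z'$.

For degree $p$ maps on supersingular curves from a geometric viewpoint, see \cite{Za}.
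\end{exmp}

\subsection{Moving covers by isogenies}\label{spread}
\begin{proof}[Sufficiency in Thm.~\ref{main}]
If $p\equiv3\bmod4$, take the third example. If $p\equiv1\bmod4$, then $q$ is an odd power of $p$. Otherwise the Frobenius of $E$ would generate $\bQ(\sqrt{-1})$, in which $p$ splits. So (b) makes one of the first two examples available.

Let $r$ be a prime dividing $q+1$. Frobenius is not a scalar on $E[r]$ or on $E_0[r]$. For odd $r$ its eigenvalues are $\pm1$, and for $r=2$ this follows from cyclicity. So both $r$-adic Tate modules are free of rank one over $\bZ_r[\pi]/(\pi^2+q)$.

By Tate's theorem \cite{Ta}, there is an $\bF_q$-isogeny $E\to E_0$ of degree prime to $q+1$. Its kernel has no nonzero rational point. So it is bijective on $\bF_{q^t}$ points whenever $t\equiv1$ modulo the order of Frobenius on that kernel. Compose it with $E_0\to\prP^1$.
\end{proof}

\section{Genus bounds that survive wild ramification}
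From here through \S\ref{almost}, assume $p>73$. We need one upper bound and one lower bound for a genus.

\subsection{Curves generated by elliptic quotients}
\begin{lem}\label{cast}
Suppose a function field of genus $g$ over $\bar\bF_q$ is generated by subfields $F_1,\dots,F_s$, each of genus one and index $D$. Then $g-1\le D^2$.
\end{lem}

\begin{proof}
Let $g_j$ be the genus of $F_1\cdots F_j$. Let $d_j$ be its degree over each of $F_1,\dots,F_j$. We show $g_j-1\le d_j^2$ by induction.

Put $a=d_{j+1}/d_j$; we may assume $a\ge2$. Castelnuovo's inequality gives
$$g_{j+1}-1\le a(g_j-1)+a^2d_j.$$
If $d_j=1$, the right side is $a^2$. If $d_j\ge2$, it is at most $ad_j(d_j+a)\le a^2d_j^2$.
\end{proof}

\subsection{Subgroups that obey Hurwitz's bound}
\begin{lem}\label{hurwitz}
Let $K$ act faithfully on a curve $Z$ of genus at least $2$, with $\kappa(K)<1/42$.
\begin{enumerate}
\item[(a)] The quotient $Z/K$ is $\prP^1$, and some branch point is wild. There are at most two branch points, or there are three, of which two are tame of index $2$.
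\item[(b)] No wild inertia group has an abelian subgroup of index at most $2$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\kappa(K)=2g_{Z/K}-2+\sum_yc_y$. Here $c_y$ is the different exponent over $y$, divided by the order of the inertia group $I$. At a tame branch point, $c_y=1-1/|I|$. At a wild one, with $P$ the Sylow $p$-subgroup of $I$,
\begin{equation}\label{wild}
c_y\ge1+(|P|-2)/|I|>1.
\end{equation}
Together with Hurwitz's bound in the tame case, this gives (a).

Suppose a wild $I$ has an abelian subgroup of index at most $2$. By the Hasse--Arf theorem, the largest upper ramification jump $u$ of $I$ is a positive multiple of $1/2$. From $c_y=\int_{-1}^u(1-1/|I^v|)\,dv$ we get
$$(1+u)(1-1/p)\le c_y<1+u.$$
If $u\ge3/2$, then $\kappa(K)>0.4$. If $u=1$, the other branch points contribute a total in $(0,0.05)$. If $u=1/2$, they contribute a total in $(0.5,0.55)$. But that total is $0$, or $1/2$, or at least $2/3$.
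\end{proof}

\begin{prop}[Borel bound]\label{borel}
Let a simple group $L$ of Lie type, in characteristic $\ell$, act faithfully on a curve of genus $g\ge2$.
\begin{enumerate}
\item[(a)] Unless $\ell=p$ and $L$ has Lie rank one, $|B|\le84(g-1)$.
\item[(b)] If $L=L_2(Q)$ and $\ell\ne p$, then $|L|\le84(g-1)$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose $\ell\ne p$, and let $I=P\rtimes C$ be a wild inertia group in $B$. Then $[P,I]\le P\cap U=1$, so $I$ is abelian. A wild inertia group in $L_2(Q)$ lies in the dihedral normalizer of a torus. Lem.~\ref{hurwitz}(b) applies in both cases.

Suppose $\ell=p$ and the Lie rank is at least $2$. Then $T=B/U$ is abelian, noncyclic, and of order greater than $4$ and prime to $p$. If $\kappa(B)<1/42$, Lem.~\ref{hurwitz}(a) makes every such quotient of $B$ cyclic or dihedral. This is a contradiction.
\end{proof}

\section{Nonabelian socles with several factors}
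Now let the socle $N$ of $A$ be a power of a nonabelian simple group $L$. It lies in $G$, since $A/G$ is cyclic. This section proves that $N=L$.

\subsection{What exceptionality says about the group}
A nonabelian minimal normal subgroup of $A$ cannot be regular. Otherwise $\sigma$ would act on it without nontrivial fixed points, and it would be solvable \cite{Ro}.

By the O'Nan--Scott theorem, $\Omega=\Delta^k$ and $N=N_\Delta^k$ for some $k\ge1$. The group induced on a coordinate is primitive on $\Delta$, with socle $N_\Delta$. Either $N_\Delta=L$, or $N_\Delta=L^s$ acts on the cosets of a diagonal subgroup.

Follow $\sigma$ around a cycle of coordinates, and let $y$ be the return map on $\Delta$. The number of fixed points of $\sigma$ is the product of those of its return maps. The same holds for each element of $N\sigma$. Therefore
\begin{equation}\label{return}
\text{every element of $N_\Delta y$ has exactly one fixed point on $\Delta$.}
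\end{equation}
We need the following part of \cite[Thm.~1.5]{GMS}.

\begin{thm}[Guralnick--M\"uller--Saxl]\label{list}
Suppose $N_\Delta=L$ and \eqref{return} holds. Then $L$ has Lie type over $\bF_Q$, and its point stabilizer $L_0$ is one of these.
\begin{enumerate}
\item[(a)] A subfield subgroup over $\bF_{Q_0}$, where $Q=Q_0^r$ and $r$ is an odd prime. If $r=3$, then $L$ is $L_2(3^f)$, $\Sz(Q)$ or $\Sp_4(2^f)$.
\item[(b)] In $L_2(Q)$, with $Q$ an odd square, the stabilizer of a pair of points of $\prP^1(\bF_Q)$.
\item[(c)] In $L_2(3^f)$, with $f$ odd, a dihedral group of order $Q+1$.
\item[(d)] In $L_2(2^f)$, with $f$ odd, a dihedral group of order $2(Q+1)$.
\item[(e)] In $\Sz(Q)$, the normalizer of a Sylow $5$-subgroup.
\item[(f)] In $U_3(2^f)$, with $f>1$ odd, the stabilizer of a frame of three orthogonal nonsingular lines.
\end{enumerate}
\end{thm}

Case (d) does not occur for us, whatever $k$ is. There $\Delta$ consists of the conjugate pairs of points of $\prP^1(\bF_{Q^2})$. Any two such pairs are swapped by an element of $L=\PGL_2(Q)$. So all orbitals on $\Delta^k$ are self-paired. Then $\bC[\Omega]$ is multiplicity free with real constituents, contrary to Lem.~\ref{char}.

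In the other cases the order formulas give
\begin{equation}\label{cube}
|L_0|^3\le3|L|.
\end{equation}

\begin{lem}\label{pairs}
In case (b), write $\Out(L)=\langle\delta\rangle\times\Sigma$, with $\delta$ diagonal and $\Sigma$ the field automorphisms. If $y$ satisfies \eqref{return}, its image is $\delta\theta$ with $\theta\in\Sigma$ of even order.
\end{lem}

\begin{proof}
A field automorphism fixes both $\{0,\infty\}$ and $\{0,1\}$. Suppose $\theta$ has odd order, and let $\nu$ be a nonsquare in its fixed field. Then $x\mapsto\nu/\theta(x)$ has image $\delta\theta$, and fixes both $\{0,\infty\}$ and $\{1,\nu\}$.
\end{proof}

\begin{lem}\label{diag}
If $N_\Delta=L^s$ is diagonal and $y$ satisfies \eqref{return}, then $s$ is odd and $y$ permutes the factors as an $s$-cycle. If $s=3$, then $L$ has no $\Aut(L)$-stable class of elements of order $3$.
\end{lem}

\begin{proof}
Modulo $L^s$, write $y=(\alpha,\pi)$. Here $\pi\in S_s$, and $\alpha\in\Aut(L)$ acts diagonally and is determined up to inner automorphisms. This $y$ fixes the base point.

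The group $L$ has an $\Aut(L)$-stable class of involutions \cite[Lem.~12.1]{FGS}. So we may take $\alpha$ to fix an involution $z$. Suppose $\pi$ is not an $s$-cycle, or $s$ is even. Then $\pi$ preserves a nonempty proper subset $J$, or swaps it with its complement. The point with entries $z$ on $J$ and $1$ elsewhere is a second fixed point.

Similarly, if $s=3$ and $\alpha$ fixes an element $u$ of order $3$, then $y$ fixes the point $(1,u,u^2)$.
\end{proof}

\subsection{The curve belonging to one simple factor}
Let $L_1$ be a simple factor of $N$, with $k_1$ conjugates under $G$. Put
$$C=\hat X/C_G(L_1),\qquad W=\hat X/C_H(L_1),\qquad G_1=N_G(L_1)/C_G(L_1).$$
The almost simple group $G_1$ acts faithfully on $C$. Put $e=|G_1:L|$. Let $n'$ be the degree of $W\to C$, and $D$ the degree of $W\to E$. Then
\begin{align*}
n'&=|\Delta|^{k-1},& D&\le k_1e|L_0| &&\text{if $N_\Delta=L$;}\\
n'&=|L|^{(s-1)k},& D&\le k_1e|L| &&\text{if $N_\Delta=L^s$.}
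\end{align*}

Automorphism groups of genus one curves are solvable, so $g_C\ne1$. If $g_C\ge2$, put $b=g_C-1$. If $g_C=0$, then $L$ is $A_5$, or is $L_2(Q)$ with $p\mid Q$. Put $b=1/2$ or $b=(Q-7)/8$, respectively.

\begin{prop}\label{key}
If $N\ne L$, then $bn'\le D^2$.
\end{prop}

\begin{proof}
An element fixing the orbit $L_1\omega$ pointwise must normalize $L_1$; in the diagonal case this uses $s\ge3$. It then centralizes $L_1$. So the function field of $W$ is generated by the $L_1$-conjugates of that of $E$. Lem.~\ref{cast} gives $g_W-1\le D^2$. If $g_C\ge2$, apply Riemann--Hurwitz to $W\to C$.

Suppose $g_C=0$. The cover $W\to C$ is $L_1$-equivariant, of degree greater than $1$. So its branch locus contains an $L_1$-orbit. It therefore has at least $12$ points, or $Q+1$ points, respectively.

A nonidentity element of a primitive group moves at least half of the points, except in actions built from an alternating group on subsets or from an orthogonal group over $\bF_2$ \cite{GM}. Ours is not such an action. So each branch point contributes at least $n'/4$ to the different, and $g_W-1\ge bn'$.
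\end{proof}

\subsection{Diagonal actions}
Put $j=(s-1)k$, so that $k_1\le3j/2$. Suppose $j\ge4$. Using $b\ge1/2$ and $|L|\ge30|\Out(L)|$, Prop.~\ref{key} gives $450\cdot60^{j-4}\le9j^2/4$. This is false.

That leaves $s=3$ and $k=1$. By Lem.~\ref{diag}, all elements of $G\sigma$ act as $3$-cycles on the factors. So $G$ normalizes each factor, and $k_1=1$. The same lemma excludes $L=L_2(Q)$ with $3\nmid Q$, and $L=A_m$ with $m\ge7$. Hence $g_C\ge2$, and Prop.~\ref{key} gives $g_C-1\le e^2$.

If $p\nmid|G_1|$, Hurwitz's bound gives $|L|\le84|\Out(L)|$. This holds only for $A_5$ and $L_2(7)$, both excluded. So $p$ divides $|\Aut(L)|$, and $L$ has Lie type.

If $\ell=p$, then $\rho\ge2$ and
$$g_C\ge(Q^\rho-1)/4>1+36(\rho+1)^2f^2\ge1+e^2,$$
a contradiction. If $\ell\ne p$, Prop.~\ref{borel} gives $|B|\le84|\Out(L)|^2$. By the order formulas, $L$ is then $L_2(3^f)$ with $f\le4$, or $\Sz(8)$, or has $\rho\le3$ and $Q\le8$. For none of these does a prime above $73$ divide $|\Aut(L)|$.

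\subsection{Product actions}
Suppose $N_\Delta=L$ and $k\ge2$. Since $k^2/|\Delta|^{k-1}\le4/|\Delta|$, Prop.~\ref{key} and \eqref{cube} give
\begin{equation}\label{twelve}
b\le12e^2.
\end{equation}

First let $\ell=p$. If $L=L_2(Q)$, then $b\ge(Q-7)/8$ for either kind of $C$. Also $e\le2f$ and $f\ge2$, so \eqref{twelve} fails. For other $L$ we have $Q\ge p^5$ and $b\ge(Q^\rho-5)/4$, and it fails again.

So $\ell\ne p$. Prop.~\ref{borel} gives $|B|\le1008|\Out(L)|^2$, with $|L|$ in place of $|B|$ when $L=L_2(Q)$. From the list in Thm.~\ref{list}, only $\Sz(8)$, $U_3(8)$ and $L_2(Q)$ with $Q\le27$ remain. Hence $p\nmid|G_1|$, and $b\ge|G_1|/84$. Now \eqref{twelve} gives $|L|\le1008|\Out(L)|$. This leaves $L_2(9)$ on $45$ points, with $|L_0|=8$ and $e\le4$.

For that group $b\ge|G_1|/48$, so Prop.~\ref{key} becomes $45^k\le384k_1^2e$. This forces $k=k_1=2$ and $e>1$. As $G$ swaps the coordinates, some element of $G\sigma$ preserves both. Let $y$ be its first component. Every element of $G_1y$ then has exactly one fixed point on $\Delta$. By Lem.~\ref{pairs}, all of them have the same image in $\Out(L)$. So $e=1$, a contradiction.

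\section{Almost simple monodromy}\label{almost}
Now $N=L$ and $\Omega=\Delta$. Here $\hat g\ge2$. Lem.~\ref{cast} and \eqref{RH} give
\begin{equation}\label{basic}
\hat g-1\le|H|^2,\qquad 2\hat g-2=\sum_{1\ne h\in H}i(h).
\end{equation}
We go through Thm.~\ref{list}. Only case (c) survives, and treating it completes the proof of Thm.~\ref{structure}.

\subsection{Cases decided by characters}
\subsubsection{Odd outer automorphisms}
By Lem.~\ref{char}, $|\Out(L)|$ is even. This excludes the Suzuki and Ree groups, and $L_2(2^f)$ with $f$ odd.

In case (f), $\Out(L)=\langle\delta\rangle\rtimes\langle\theta\rangle$. Here $\delta$ has order $3$, and $\theta$, of order $2f$, squares coordinates and inverts $\delta$. An element of even order in $\Out(L)$ is conjugate to a power of $\theta$. Take the standard Hermitian form, and let $\zeta$ have order $3$. Then $\theta$ fixes the coordinate frame, and also the frame
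$$\{(1,1,1),\ (1,\zeta,\zeta^2),\ (1,\zeta^2,\zeta)\}.$$
So the image of $\sigma$ in $\Out(L)$ has odd order, contrary to Lem.~\ref{char}.

\subsubsection{Orthogonal characters}
In case (b), Lem.~\ref{pairs} applies to every element of $G\sigma$. So $G/L\le\Sigma$.

Suppose $A/L$ is not cyclic. Then it equals $\langle\delta\rangle\times\Sigma'$ for some $\Sigma'\le\Sigma$. As $A/G$ is cyclic, $G/L$ has odd index in $\Sigma'$. So the image of $G\sigma$ contains some $\delta\theta$ with $\theta$ of odd order, contrary to Lem.~\ref{pairs}. Thus $A/L$ is cyclic. All characters of $L_2(Q)$ are orthogonal when $Q\equiv1\bmod4$. This contradicts Lem.~\ref{real}.

The same lemma excludes $L=\Sp_4(2^f)$. Its outer automorphism group is cyclic, and all of its characters are orthogonal \cite{Vi}.

\subsubsection{The surviving case}
In case (c), $\Out(L)$ is cyclic. By Lem.~\ref{real}, $\chi$ lies over one of the two characters $\psi,\bar\psi$ of degree $(Q-1)/2$, say $\psi$. These have field $\bQ(\sqrt{-3})$.

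On the cyclic subgroup of index two in $L_0$, the values of $\psi$ off the identity are $1,-1,\dots,1$. On each involution its value is $1$. So $\psi$ occurs exactly once in $\bC[\Omega]$. Hence $\chi$ is the only constituent over $\psi$, and $m_\chi=1$. We are in case (a) of Lem.~\ref{char}, so $\chi$ does not lie over $\bar\psi$. Thus $|G:L|$ is odd, $\chi|_L=\psi$ and $\bQ(\chi)=\bQ(\sqrt{-3})$.

The group $L_0$ contains a Sylow $2$-subgroup $S$ of $G$, of order $4$. Since $N_L(S)\cong A_4$ is not in $L_0$, the group $S$ fixes a second point. So some nondiagonal orbital $O$ has odd valency $d$.

Compute the trace of $T_O$ on $\bC[\Omega]$, which is $0$. The Steinberg character does not occur, because $L_0$ is transitive on $\prP^1(\bF_Q)$. So the only $L$-constituents of odd degree are $1$, $\psi$ and $\bar\psi$. Therefore $d+\Tr(t_O)$ is even, and $\Tr(t_O)$ is odd. This is Thm.~\ref{structure}(b).

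\subsection{Subfields of index three}
Only $L=L_2(Q)$ with $Q=Q_0^3=3^f$ remains here. Let $\fpr(g)=|g^L\cap H|/|g^L|$ be the proportion of points fixed by $g$. Let $\mu$ be its maximum for $g\ne1$; this is attained at an element of prime order. By \eqref{basic} and \eqref{RH},
$$2\hat g-2=\sum_{1\ne g\in G}\fpr(g)\,i(g)\le\mu\,(2\hat g-2+2|G|).$$
So $\mu\ge\kappa/(2+\kappa)$, where $\kappa=\kappa(G)$.

Let $g$ have prime order. If $g$ is not a field involution, then $|g^L|\ge Q(Q-1)/2$ and $|g^L\cap H|\le|L_0|<Q/2$. If it is one, then $|g^L|=\sqrt Q(Q+1)/2$ and $|g^L\cap H|\le\sqrt{Q_0}(Q_0+1)$. Hence $\mu<3/Q$.

Prop.~\ref{borel}(b) gives $\kappa\ge1/(84f)$, so $\mu\ge1/(168f+1)$. This excludes $f\ge9$. For $f=3$ or $6$ we have $p\nmid|G|$, so $\mu\ge1/85$. This excludes $f=6$.

For $f=3$, the ratios are $1/117$ for inner involutions, $1/63$ for outer involutions, and at most $1/91$ for elements of order $3$. If $G=L$, then $\mu<1/85$. If $G\ne L$, then $\kappa\ge1/24$, so $\mu\ge1/49$. Both are contradictions.

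\subsection{Subfields of index at least five}
Let $r\ge5$. Postpone the case where $\ell=p$ and $L$ is $L_2(Q)$ or $U_3(Q)$.

Suppose $L=L_2(Q)$. Then $Q_0\ge3$, since $|\Out(L)|$ is even, and $|H|<fQ_0^3$. Prop.~\ref{borel}(b) and \eqref{basic} give $Q_0^{3r-6}<170f^2$. This is false.

For other $L$, let $\nu$ be the number of positive roots. Write $|\Out(L)|=d\gamma f$, where $d$ is the order of the group of outer diagonal automorphisms. Then
$$|B|\ge Q^\nu(Q-1)^\rho/d,\qquad |H|<\gamma fQ_0^{2\nu+\rho}.$$
Prop.~\ref{borel}(a) and \eqref{basic} give $|B|\le84|H|^2$. Therefore
\begin{equation}\label{numeric}
Q_0^{(r-4)\nu+(r-2)\rho}(1-1/Q)^\rho<84\,d\gamma^2f^2.
\end{equation}
For $r\ge7$ the exponent is at least $3r-12+2(r-2)\ge19$, and \eqref{numeric} fails. For $r=5$, the exponent is $9$, $10$, $12$ and $15$ in types $A_2$, $B_2$, $G_2$ and $A_3$, and at least $18$ otherwise. The only solutions are $L_3(32)$, $U_3(32)$ and $\Sp_4(32)$.

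For these three, $N_G(U)$ has order $|B|\,|G:L|$, which is prime to $p$. Hurwitz's bound gives $|B|\le84|L_0|^2|G:L|$. Also $|G:L|\le|\Out(L)|/2$ by Lem.~\ref{char}. The inequality fails each time:
$$\begin{array}{c|c|c}
L&|B|&42\,|L_0|^2\,|\Out(L)|\\ \hline
L_3(32)&31490048&11854080\\
U_3(32)&11173888&6531840\\
\Sp_4(32)&1007681536&217728000
\end{array}$$

\subsection{Rank one in characteristic $p$}
Finally, let $L$ be $L_2(Q)$ or $U_3(Q)$, with $\ell=p$ and $r\ge5$. Since $Q_0\ge79$, the bounds above give $|B|>84|H|^2\ge84(\hat g-1)$.

\subsubsection{The wild inertia group}
\begin{lem}\label{rankone}
The curve $\hat X/U$ is $\prP^1$. The group $N_G(U)$ fixes a point $x$, and $Lx\cong L/B$ is the only wild orbit of $L$. Also, $G$ lies in $\PGL_2(Q)$ or $\PGU_3(Q)$, respectively.
\end{lem}

\begin{proof}
Apply Lem.~\ref{hurwitz}(a) to $B$. Its tame quotient $T$ is cyclic of order greater than $2$, so it is not generated by two involutions. Hence $\hat X\to\hat X/B$ has exactly two branch points, and $\hat X/U\to\hat X/B$ is totally ramified at both. So $\hat X/U=\prP^1$, and $\hat X\to\hat X/U$ branches only at the two fixed points of $T$.

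The inertia groups of this last cover generate $U$. Their images in the Frattini quotient of $U$ are $T$-stable, and $T$ is irreducible on that quotient. So one of them is $U$, and $B$ fixes a point $x$. As $B$ is maximal in $L$, we have $L_x=B$.

If $L$ had a second wild orbit, \eqref{wild} would give $\kappa(L)\ge(|U|-2)/|B|$. Then
$$2\hat g-2\ge(|U|+1)(|U|-2)\ge|B|,$$
which is too large. So $G$ preserves $Lx$. Since $x$ is the only point of $Lx$ fixed by $U$, the group $N_G(U)$ fixes $x$.

The stabilizer $G_x$ is cyclic modulo its normal Sylow $p$-subgroup. So $N_G(U)$ centralizes $B/U$. Field automorphisms act faithfully on $B/U$, and $G=LN_G(U)$. This gives the last claim.
\end{proof}

\subsubsection{The groups $L_2(Q)$}
As $L$ is transitive, $\chi$ is nontrivial on $L$, so $\chi(1)\ge(Q-1)/2$. Also $|\chi(h)|\le2$ for semisimple $h\ne1$, and $|\chi(h)|\le\sqrt Q$ for unipotent $h\ne1$. Since $H\le\PGL_2(Q_0)$,
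$$m_\chi|H|\ge(Q-1)/2-2Q_0^3-Q_0^2\sqrt Q>2|H|.$$
This contradicts Lem.~\ref{char}.

\subsubsection{The groups $U_3(Q)$}
Put $M=2\hat g-2$. By Lem.~\ref{rankone}, $V^L=0$. The nontrivial character degrees of $L$ begin with $Q^2-Q$ and $Q^2-Q+1$. All others are at least $(Q-1)(Q^2-Q+1)/3$. So $M\ge(Q+1)(Q-2)$. We estimate $i(h)$ for each kind of element $h\ne1$ of $H\le\PGU_3(Q_0)$.

\begin{itemize}
\item \emph{Homologies.} We may assume $h$ normalizes $U$. It fixes two points of $\hat X/U$, whose fibers are $\{x\}$ and $Lx\setminus\{x\}$. So $i(h)$ is the number of isotropic points that $h$ fixes, namely $Q+1$.
\item \emph{Transvections.} Applying \eqref{RH} to $Z(U)$ gives $i(h)\le(M+2Q)/(Q-1)$.
\item \emph{Regular unipotent elements.} Each has at least $(Q^3-Q)/3$ conjugates in $U$. Applying \eqref{RH} to $U$ gives $i(h)\le3(M+2Q^3)/(Q^3-Q)$.
\item \emph{Regular semisimple elements.} Irreducible characters have absolute value at most $6$ on them. So $i(h)\le2+6(M+2)/(Q^2-Q)$.
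\item \emph{The rest.} These have mixed order, and $i(h)=1$.
\end{itemize}
In the last three cases $i(h)\le9M/Q^2$.

The group $H$ has fewer than $Q_0^8$ elements, and $n_2=(Q_0^3+1)(Q_0-1)$ transvections. If $H=\PGU_3(Q_0)$, it has $n_1=Q_0^3(Q_0^2-Q_0+1)$ homologies. Otherwise their number $n_1$ is less than $Q_0^5/3$. Now \eqref{basic} gives
$$M\le n_1(Q+1)+\Bigl(\frac{1.01}{Q_0}+\frac9{Q_0^2}\Bigr)M\le n_1(Q+1)+\frac M{50}.$$
This forces $r=5$, $H=\PGU_3(Q_0)$ and $M<1.04\,Q^2$.

So $V$ is irreducible for $L$. Its dimension is even, hence equal to $Q^2-Q$. That character takes the value $-Q$ on transvections, so they have $i(h)=Q+2$. Then
$$(Q-2)(Q+1)=M\ge(n_1+n_2)(Q+1)=(Q+Q_0-1)(Q+1).$$
This contradiction completes the proofs of Thms.~\ref{structure} and~\ref{main}. \qed

\section{Return to median value curves}
\S\ref{oggsec} and \S\ref{numsec} prove the corollaries. \S\ref{corr} shows that the $2$-torsion obstruction also reaches some correspondences.

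\subsection{Ogg's curve and a replacement for it}\label{oggsec}
\begin{proof}[Proof of Cor.~\ref{ogg}]
Ogg's curve has the point $(1,1)$ of order $4$. So its supersingular primes $p\ge5$ satisfy $p\equiv3\bmod4$, and (b) of Thm.~\ref{main} holds. Its $2$-torsion is rational exactly when $x^2-x+1$ splits, that is, when $p\equiv1\bmod3$. This gives the first claim.

Its $j$-invariant is $2^{11}/3$, and
$$3\cdot66^3-2^{11}=439\cdot1960.$$
Now $66^3$ is the $j$-invariant of a curve with complex multiplication by $\bZ[2\sqrt{-1}]$, and $439\equiv3\bmod4$. So $439$ is a supersingular prime. Also $439\equiv1\bmod3$.

The curve $y^2=x(x^2-6x+25)$ has nonintegral $j$-invariant $237276/625$, so it has no complex multiplication. It has the point $(5,10)$ of order $4$. At a supersingular prime $p\ge7$ we therefore have $p\equiv3\bmod4$. The roots $3\pm4\sqrt{-1}$ are then not rational, so the group of points is cyclic. Thm.~\ref{main} applies. There are infinitely many such primes by Elkies \cite{El}.
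\end{proof}

\subsection{Schur's problem in genus one}\label{numsec}
\begin{proof}[Proof of Cor.~\ref{schur}]
Take a prime at which $\phi$ is bijective, with residue characteristic $p$ large. The reduction is exceptional \cite{GTZ}. It has the same geometric monodromy group as $\phi$, and $p\nmid\deg\phi$.

Intermediate covers correspond to subgroups, and fiber product components to double cosets. So the cover $E'\to\prP^1$ of \S\ref{reduce} lifts to $\bar K$, together with its endomorphisms $T_O$. By Thm.~\ref{structure}, these generate $\bQ(\sqrt{-3})$ or $\bQ(\sqrt{-7})$. The lift of $E'$ is isogenous to $E$ over $\bar K$.

The first two examples of \S\ref{three} are defined over $\bQ$, and give the two fields.
\end{proof}

\subsection{Exceptional correspondences}\label{corr}
An \emph{exceptional correspondence} between $X$ and $\prP^1$ is a curve $W$ with separable exceptional maps to both \cite[\S3.1.3]{Fr}. The next result needs no classification.

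\begin{prop}
Let $X$ have positive genus, and suppose the $2$-torsion of its Jacobian $J$ is rational. Then no exceptional correspondence between $X$ and $\prP^1$ remains exceptional over $\bF_{q^t}$ for all odd $t$.
\end{prop}

\begin{proof}
Suppose $\pi:W\to X$ and $\phi:W\to\prP^1$ give one. For both maps, every $\sigma$-orbit of nondiagonal orbitals has even length. In particular $\deg\pi$ is odd.

Summed over all orbitals of $\phi$, the operators $T_O$ give $\phi^*\phi_*$. This is $0$ on the Jacobian of $W$. So on $J$,
$$\deg\pi=-\sum_{O\text{ nondiagonal}}\pi_*T_O\pi^*.$$
Galois conjugate terms agree on $J[2]$, so the right side kills $J[2]$. This makes $\deg\pi$ even, a contradiction.
\end{proof}

\begin{exmp}
Let $q\equiv3\bmod4$, and let $a_1^2,\dots,a_g^2$ be distinct nonzero squares in $\bF_q$. The curve $y^2=x\prod_i(x^2-a_i^2)$ has genus $g$. The right side is an odd function, so the curve has $q^t+1$ points for every odd $t$. Its $2$-torsion is rational. So no single exceptional correspondence accounts for all of these counts.
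\end{exmp}

\begin{prob}
Can an elliptic curve with rational $2$-torsion have an exceptional correspondence with $\prP^1$ that fails for some odd $t$? Are the conditions of Thm.~\ref{main} also necessary for $5\le p\le73$?
\end{prob}

\end{document}
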